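\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tbj}{\widetilde{\mathbf{J}}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\Etot}{E_{\mathrm{tot}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

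\title{A Short Proof of the Existence of Weak Solutions for a Diffuse
Interface Model for Two-Phase Flows with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels, Depner and Garcke on global weak
solutions of the Abels--Garcke--Gr\"un model in two and three space dimensions.
It covers singular free energies, arbitrary positive densities, and variable
viscosity, mobility and gradient energy coefficient. The solution is the limit
of a single sequence of Galerkin approximations. A vanishing barrier keeps the
approximate order parameter in $(-1,1)$, and the Galerkin spaces are chosen so
that the energy identity holds exactly. No time discretization, fixed point
argument or theory of maximal monotone operators is needed.
\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76T99; Secondary: 35Q30, 35Q35,
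76D03, 76D05.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

A diffuse interface model describes two fluids by an order parameter that
passes from one pure value to the other across a thin layer. Droplets can then
merge or split without a breakdown of the description. For fluids of equal
density the classical model is that of Hohenberg and Halperin \cite{HH77}.
Abels, Garcke and Gr\"un \cite{AGG12} found a thermodynamically consistent
extension to different densities in which the velocity remains solenoidal, and
Abels, Depner and Garcke \cite{ADG13} proved that it has global weak solutions.
The purpose of this paper is to give a simpler proof of their theorem.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain and
$Q=\Omega\times(0,\infty)$. The equations in $Q$ are
\begin{align}
 \partial_t(\rho\bv)+\Div\big(\bv\otimes(\rho\bv+\tbj)\big)
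   -\Div(2\eta(\p)D\bv)+\nabla p
   &=-\Div(a(\p)\nabla\p\otimes\nabla\p), \label{eq:S1}\\
 \Div\bv&=0, \label{eq:S2}\\
 \partial_t\p+\bv\cdot\nabla\p&=\Div(m(\p)\nabla\mu), \label{eq:S3}\\
 \Psi'(\p)+\tfrac12a'(\p)|\nabla\p|^2-\Div(a(\p)\nabla\p)&=\mu, \label{eq:S4}
\end{align}
and the boundary and initial conditions are
\begin{equation}\label{eq:S5}
 \bv=0,\quad \partial_n\p=\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,\infty),
 \qquad (\bv,\p)|_{t=0}=(\bv_0,\p_0).
\end{equation}
The unknowns are the velocity $\bv$, the pressure $p$, the order parameter $\p$
and the chemical potential $\mu$, and $D\bv$ is the symmetric part of
$\nabla\bv$. In terms of the densities $\tilde\rho_1,\tilde\rho_2$ of the pure
fluids,
\begin{equation}\label{eq:rho}
 \rho=\rho(\p)=\frac{\tilde\rho_1+\tilde\rho_2}{2}+\beta\p,\qquad
 \tbj=-\beta m(\p)\nabla\mu,\qquad \beta=\frac{\tilde\rho_2-\tilde\rho_1}{2}.
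\end{equation}
The free energy density $\Psi$ is defined on $[-1,1]$ and has infinite slope at
$\pm1$. The main example is the logarithmic one,
\[
 \Psi(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_c}2s^2,
 \qquad 0<\theta<\theta_c .
\]

The proof in \cite{ADG13} uses an implicit time discretization. Each step is
solved by the Leray--Schauder principle, with the help of a characterization of
the subgradient of the free energy that goes back to Abels and Wilke
\cite{AW07}. The limit requires maximal monotonicity, the Aubin--Lions lemma,
and an auxiliary elliptic problem for the weak continuity of $\bv$. This method
has become the standard one, see for instance Abels and Terasawa \cite{AT18},
Abels, Garcke and Wittmann \cite{AGW25}, and Stange \cite{Sta26}. Giorgini
\cite{Gio21,Gio22} constructed strong solutions for constant $a$ and $m$ by a
semi-Galerkin scheme and a fixed point argument; see \cite{Sta26} for the
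obstacle to this approach when $m$ is variable and $d=3$. Convergent numerical
schemes were studied by Gr\"un \cite{Gru13}. Closest to our approach is the
Galerkin construction of Frigeri \cite{Fri16} for the nonlocal version of the
model. There $\Psi$ is regularized, so that $\p$ may leave $[-1,1]$ and $\rho$
has to be modified. To restore the energy balance one then needs a correction
term, two regularizing terms, and three successive limits.

We use a Galerkin method with only one limit and leave $\Psi$ and $\rho$
unchanged. Three observations make this possible.
\begin{enumerate}
\item A smooth function $u$ with $\int_\Omega|u-r|^{-d}\,dx<\infty$ cannot take
 the value $r$. A small barrier of this form in the energy therefore keeps the
 Galerkin solutions strictly between the pure phases, and the density stays
 positive.
\item If the scalar Galerkin space contains the scalar products of the velocity
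 basis functions, the mass balance can be tested with $|\bv|^2/2$. This gives
 the exact energy identity.
\item Fatou's lemma, applied to one variational inequality, removes the
 barrier, identifies $\mu$, and gives the convergence of the free energy that
 is needed for the energy inequality. The $H^2$-estimate is then required for
 the limit only.
\end{enumerate}

The individual devices have precedents. The substitution $u=A(\p)$ in
Section~\ref{sec:existence} is taken from \cite{ADG13}. Integrability of a
negative power was used to prove positivity by Bernis and Friedman \cite{BF90}.
For the Cahn--Hilliard equation, separation by strongly singular potentials and
formulations by variational inequalities appear in Miranville and Zelik
\cite{MZ10}. Testing a discrete mass balance with $|\bv|^2$, or with a
projection of it, is known from finite element methods for variable density
flow, see Gawlik and Gay-Balmaz \cite{GG20} and Lundgren and Nazarov
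\cite{LN23}. The estimate of the mean of $\mu$ adapts an argument of Kenmochi,
Niezg\'odka and Paw{\l}ow \cite{KNP95}, and the compactness argument adapts that
of Hopf \cite{Hop51}. Testing with monotone functions of the solution is
classical, cf.\ \cite{AW07}. Our contribution is the scheme that combines these
devices and the short passage to the limit that it allows.

Section~\ref{sec:prelim} fixes the notation and lists the textbook facts that we
use. The notion of weak solution and the theorem are stated in
Section~\ref{sec:existence}. Section~\ref{sec:galerkin} constructs and estimates
the approximate solutions, and Section~\ref{sec:proof} carries out the limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We write $(f,g)_M=\int_Mf\cdot g$ whenever the product is integrable,
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $f_\Omega$ for the mean value of
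$f$. We set $Q_T=\Omega\times(0,T)$ and use the convention
$(\bv\otimes\bj):\nabla\bw=\sum_{i,k}v_ij_k\partial_kw_i$.

\medskip\noindent{\bf Function spaces:}
The elements of $C^\infty(\ol\Omega)$ are restrictions of smooth functions on
$\R^d$. The smooth solenoidal fields with compact support in $\Omega$ form the
space $C^\infty_{0,\sigma}(\Omega)$, whose closure in $L^2$ is
$L^2_\sigma(\Omega)$. For such fields, integration by parts gives
$\|\nabla\bw\|_2^2=2\|D\bw\|_2^2$. If $X$ is a Banach space,
$BC_w([0,\infty);X)$ consists of the bounded weakly continuous functions, and
$f\in L^2_{\uloc}([0,\infty);X)$ means that
$\sup_{t\ge0}\|f\|_{L^2(t,t+1;X)}<\infty$.

\medskip\noindent{\bf Ordinary differential equations:}
Let $F\colon O\to\R^k$ be continuous on an open set $O\subset\R^k$ and let
$y_0\in O$. By Peano's theorem, $y'=F(y)$, $y(0)=y_0$ has a $C^1$-solution on a
maximal interval $[0,T_*)$. If this solution stays in a compact subset of $O$,
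then $T_*=\infty$; see \cite[Chapter~II]{Har64}.

\medskip\noindent{\bf Elliptic estimates:}
If $u\in H^1(\Omega)$ and $f\in L^2(\Omega)$ satisfy
$(\nabla u,\nabla\zeta)_\Omega=(f,\zeta)_\Omega$ for all
$\zeta\in C^\infty(\ol\Omega)$, then $u\in H^2(\Omega)$ and
\begin{equation}\label{eq:Neumann}
 -\Delta u=f,\qquad \partial_nu|_{\partial\Omega}=0,\qquad
 \|u\|_{H^2}\le C(\|f\|_2+\|u\|_2),
\end{equation}
see \cite[Theorem~9.26]{Bre11}. We also use the Gagliardo--Nirenberg inequality
\cite{Nir59}
\begin{equation}\label{eq:GN}
 \|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{H^2},\qquad u\in H^2(\Omega).
\end{equation}

\medskip\noindent{\bf Products:}
On a set of finite measure, let $b_N$ be uniformly bounded with $b_N\to b$ in
measure. By dominated convergence, $f_N\to f$ in $L^2$ implies $b_Nf_N\to bf$ in
$L^2$, and hence the same implication holds for weak convergence. Applying this
to $\sqrt{b_N}$ we get
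\begin{equation}\label{eq:lsc}
 \int b|f|^2\le\liminf_{N\to\infty}\int b_N|f_N|^2
 \qquad\text{if }b_N\ge0\text{ and }f_N\wto f\text{ in }L^2.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of weak solutions}\label{sec:existence}

By \eqref{eq:S4}, the right-hand side of \eqref{eq:S1} differs from
$\mu\nabla\p$ by a gradient, and the weak formulation uses the latter form. The
total energy and the dissipation are
\begin{align*}
 \Etot(\p,\bv)&=\int_\Omega\Big(\rho(\p)\frac{|\bv|^2}2
   +a(\p)\frac{|\nabla\p|^2}2+\Psi(\p)\Big)\,dx,\\
 \D(\p,\bv,\mu)&=\int_\Omega\big(2\eta(\p)|D\bv|^2+m(\p)|\nabla\mu|^2\big)\,dx .
\end{align*}

\subsection{Assumptions and definition of weak solutions}

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^d$, $d=2,3$, is bounded and smooth, and:
\begin{enumerate}
\item $\rho$ and $\tbj$ are given by \eqref{eq:rho} with
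 $\tilde\rho_1,\tilde\rho_2>0$.
\item $a\in C^1([-1,1])$ and $m,\eta\in C([-1,1])$ are strictly positive.
\item $\Psi\in C([-1,1])\cap C^2((-1,1))$, $\Psi'(s)\to\pm\infty$ as $s\to\pm1$,
 and $\Psi''\ge-\kappa$ for some $\kappa\in\R$.
\end{enumerate}
\end{assumption}

\begin{remark}
These conditions are implied by \cite[Assumption~3.1]{ADG13}. That assumption
also requires $m\in C^1$ and $\Psi''(s)/|\Psi'(s)|\to\infty$ as $s\to\pm1$,
neither of which is used below. For $a\equiv1$ the theorem is already stated
with continuous $m$ in \cite[Theorem~1.1]{AGGi22}.
\end{remark}

The following is \cite[Definition~3.3]{ADG13} on the time interval $[0,\infty)$.
Solutions on finite intervals are obtained by restriction.

\begin{definition}\label{def}
A triple $(\bv,\p,\mu)$ with $|\p|<1$ a.e.\ in $Q$ and
\begin{align*}
 &\bv\in BC_w([0,\infty);L^2_\sigma(\Omega))\cap L^2(0,\infty;H^1_0(\Omega)^d),\\
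 &\p\in BC_w([0,\infty);H^1(\Omega))\cap L^2_{\uloc}([0,\infty);H^2(\Omega)),\quad
   \Psi'(\p)\in L^2_{\uloc}([0,\infty);L^2(\Omega)),\\
 &\mu\in L^2_{\uloc}([0,\infty);H^1(\Omega)),\quad \nabla\mu\in L^2(Q)^d
\end{align*}
is a weak solution of \eqref{eq:S1}--\eqref{eq:S5} if the following hold.
\begin{enumerate}
\item For all solenoidal $\bpsi\in C_0^\infty(Q)^d$ and all
 $\zeta\in C_0^\infty((0,\infty);C^1(\ol\Omega))$,
 \begin{align}
  -(\rho\bv,\partial_t\bpsi)_Q+(\Div(\rho\bv\otimes\bv),\bpsi)_Q
   +(2\eta(\p)D\bv,D\bpsi)_Q&\nonumber\\
   -(\bv\otimes\tbj,\nabla\bpsi)_Q&=(\mu\nabla\p,\bpsi)_Q,\label{eq:W1}\\
  -(\p,\partial_t\zeta)_Q+(\bv\cdot\nabla\p,\zeta)_Q
   &=-(m(\p)\nabla\mu,\nabla\zeta)_Q.\label{eq:W2}
 \end{align}
\item Equation \eqref{eq:S4} holds a.e.\ in $Q$, and
 $(\bv(0),\p(0))=(\bv_0,\p_0)$.
\item For $s=0$ and for almost every $s>0$, and for all $t\ge s$,
 \begin{equation}\label{eq:W3}
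  \Etot(\p(t),\bv(t))+\int_s^t\D(\p,\bv,\mu)\,d\tau\le\Etot(\p(s),\bv(s)).
 \end{equation}
\end{enumerate}
\end{definition}

\subsection{Existence theorem}

\begin{theorem}[{\cite[Theorem~3.4]{ADG13}}]\label{thm}
Suppose that Assumption~\ref{ass} holds. For every $\bv_0\in L^2_\sigma(\Omega)$
and every $\p_0\in H^1(\Omega)$ with $|\p_0|\le1$ a.e.\ and
$(\p_0)_\Omega\in(-1,1)$, the system \eqref{eq:S1}--\eqref{eq:S5} has a weak
solution. It satisfies $\partial_n\p(t)=0$ on $\partial\Omega$ for almost
every~$t$.
\end{theorem}

As in \cite{ADG13}, we work with the variable $u=A(\p)$, where
$A(s)=\int_0^s\sqrt{a(\tau)}\,d\tau$. Put
\[
 r_\pm=A(\pm1),\qquad B=A^{-1}\in C^2([r_-,r_+]),\qquad W=\Psi\circ B .
\]
Then $r_-<0<r_+$, and $B'=(a\circ B)^{-1/2}$ lies between two positive
constants. The free energy becomes
$\int_\Omega(\frac12|\nabla u|^2+W(u))\,dx$. For $u\in H^2(\Omega)$ we have
$\Div(a(\p)\nabla\p)=\sqrt{a(\p)}\,\Delta u+\frac12a'(\p)|\nabla\p|^2$, so
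\eqref{eq:S4} is equivalent to
\begin{equation}\label{eq:mu}
 -\Delta u+W'(u)=B'(u)\mu .
\end{equation}

With the values $W'(r_\pm)=\pm\infty$, the function
$W'\colon[r_-,r_+]\to[-\infty,\infty]$ is continuous. For every compact set
$I\subset(r_-,r_+)$ there are $\delta_I,C_I>0$ such that
\begin{equation}\label{eq:sign}
 W'(r)(r-z)\ge\delta_I|W'(r)|-C_I\qquad\text{for all }r\in[r_-,r_+],\ z\in I .
\end{equation}
Indeed, for $r$ near $r_\pm$ the two factors have the same sign and $|r-z|$ is
bounded below, while for the remaining $r$ the function $W'$ is bounded.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galerkin approximation}\label{sec:galerkin}

\subsection{Definition of the finite-dimensional problem}

Let
\[
 \K=\{z\in H^1(\Omega): r_-\le z\le r_+\text{ a.e.}\},\qquad
 \K_0=\{z\in C^\infty(\ol\Omega): r_-<z<r_+\text{ on }\ol\Omega\}.
\]
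The set $\K_0$ is $H^1$-dense in $\K$: multiply $z\in\K$ by $1-\delta$, extend it
to $\R^d$, truncate at the levels $(1-\delta)r_\pm$, and mollify. We fix
\begin{itemize}
\item a sequence $z_i\in\K_0$ that is $H^1$-dense in $\K$;
\item a sequence $\bw_i\in C^\infty_{0,\sigma}(\Omega)$ that is dense in
 $C^\infty_{0,\sigma}(\Omega)$ for the norm of $C^1(\ol\Omega)^d$;
\item a sequence $u_0^N\in\K_0$ with $u_0^N\to A(\p_0)$ in $H^1(\Omega)$.
\end{itemize}
Since $\K$ contains a nonzero multiple of every function in
$C^\infty(\ol\Omega)$, the span of the $z_i$ is dense in $H^1(\Omega)$. The
Galerkin spaces are
\[
 V_N=\Span\{\bw_i: i\le N\},\qquad
 X_N=\Span\{1,\ u_0^N,\ z_i,\ \bw_i\cdot\bw_k:\ i,k\le N\}.
\]
Thus $|\bv|^2\in X_N$ for every $\bv\in V_N$. The set $U_N=X_N\cap\K_0$ is open
and bounded in $X_N$. Let $\bv_0^N$ be the $L^2$-projection of $\bv_0$ onto
$V_N$, so that $\bv_0^N\to\bv_0$ in $L^2$.

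The barrier and its weight are
\[
 G(r)=(r-r_-)^{-d}+(r_+-r)^{-d},\qquad
 \eps_N=\Big(N\int_\Omega G(u_0^N)\,dx\Big)^{-1}.
\]
The function $G$ is convex and has a positive lower bound on $(r_-,r_+)$. In
particular $\eps_N\to0$. For $u\in\K_0$ we set
\begin{align*}
 H_N(u)&=\int_\Omega\Big(\frac{|\nabla u|^2}2+\eps_NG(u)\Big)\,dx,\\
 E_N(u,\bv)&=H_N(u)+\int_\Omega\Big(\rho(B(u))\frac{|\bv|^2}2+W(u)\Big)\,dx .
\end{align*}
The barrier contributes $1/N$ to the initial energy, and therefore
\begin{equation}\label{eq:E0}
 E_N(u_0^N,\bv_0^N)\to\Etot(\p_0,\bv_0).
\end{equation}

We look for $(u,\bv)\in C^1([0,\infty);U_N\times V_N)$ and
$\mu\in C([0,\infty);X_N)$ with $(u,\bv)(0)=(u_0^N,\bv_0^N)$ such that, writing
\[
 \p=B(u),\qquad \rho=\rho(\p),\qquad \bj=\rho\bv-\beta m(\p)\nabla\mu,
\]
we have for all $\bw\in V_N$ and $\zeta\in X_N$
\begin{align}
 (\partial_t(\rho\bv),\bw)_\Omega
  &=(\bv\otimes\bj,\nabla\bw)_\Omega-(2\eta(\p)D\bv,D\bw)_\Omega
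    -(\p\nabla\mu,\bw)_\Omega,\label{eq:G1}\\
 (\partial_t\p,\zeta)_\Omega
  &=(\p\bv-m(\p)\nabla\mu,\nabla\zeta)_\Omega,\label{eq:G2}\\
 (B'(u)\mu,\zeta)_\Omega
  &=(\nabla u,\nabla\zeta)_\Omega+(W'(u)+\eps_NG'(u),\zeta)_\Omega.\label{eq:G3}
\end{align}

\subsection{Existence of a solution and uniform bounds}

\begin{lemma}\label{lem:ode}
For every $N$ the problem \eqref{eq:G1}--\eqref{eq:G3} has a solution on
$[0,\infty)$. The mean value $\p_\Omega$ is constant in time, and for all
$0\le s\le t$
\begin{equation}\label{eq:EN}
 E_N(u(t),\bv(t))+\int_s^t\D(\p,\bv,\mu)\,d\tau=E_N(u(s),\bv(s)).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in U_N$ the bilinear forms $(B'(u)\,\cdot,\cdot)_\Omega$ on $X_N$ and
$(\rho\,\cdot,\cdot)_\Omega$ on $V_N$ are positive definite. Since
$\partial_t\p=B'(u)\partial_tu$ and
$\partial_t(\rho\bv)=\rho\partial_t\bv+\beta(\partial_t\p)\bv$, we can solve
\eqref{eq:G3} for $\mu$, then \eqref{eq:G2} for $\partial_tu$, and then
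\eqref{eq:G1} for $\partial_t\bv$. Each is a continuous function of
$(u,\bv)\in U_N\times V_N$. Peano's theorem gives a solution on a maximal
interval $[0,T_*)$. The choice $\zeta=1$ in \eqref{eq:G2} shows that $\p_\Omega$
is constant.

Because $\rho$ is affine in $\p$ and $(\bv,\nabla\zeta)_\Omega=0$, equation
\eqref{eq:G2} implies $(\partial_t\rho,\zeta)_\Omega=(\bj,\nabla\zeta)_\Omega$
for $\zeta\in X_N$. With $\zeta=|\bv|^2/2$ this reads
\[
 \big(\partial_t\rho,\tfrac12|\bv|^2\big)_\Omega=(\bv\otimes\bj,\nabla\bv)_\Omega .
\]
Subtracting it from \eqref{eq:G1} with $\bw=\bv$, we obtain
\[
 \frac d{dt}\int_\Omega\rho\frac{|\bv|^2}2\,dx
 =-\int_\Omega2\eta(\p)|D\bv|^2\,dx-(\p\nabla\mu,\bv)_\Omega .
\]
Next, \eqref{eq:G3} with $\zeta=\partial_tu$ and \eqref{eq:G2} with $\zeta=\mu$
give
\[
 \frac d{dt}\Big(H_N(u)+\int_\Omega W(u)\,dx\Big)=(\partial_t\p,\mu)_\Omega
 =(\p\bv,\nabla\mu)_\Omega-\int_\Omega m(\p)|\nabla\mu|^2\,dx .
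\]
Adding the last two identities proves \eqref{eq:EN} on $[0,T_*)$.

The solution therefore stays in a sublevel set
$\{(u,\bv)\in U_N\times V_N:E_N(u,\bv)\le L\}$, and it remains to show that this
set is compact. It is bounded, since $U_N$ and $W$ are bounded and
$\rho\ge\min\{\tilde\rho_1,\tilde\rho_2\}$. Let $(u,\bv)$ be in its closure. Then
$r_-\le u\le r_+$, and $\int_\Omega G(u)\,dx<\infty$ by Fatou's lemma, where
$G(r_\pm)=\infty$. If $u(x_0)\in\{r_-,r_+\}$ for some $x_0\in\ol\Omega$, then
$G(u(x))\ge c|x-x_0|^{-d}$ with $c>0$, because $u$ is Lipschitz. This function is
not integrable over $\Omega$, which contains an open cone with vertex $x_0$.
Hence $u\in U_N$, and $E_N(u,\bv)\le L$ by continuity. So the set is compact and
$T_*=\infty$.
\end{proof}

We now mark these solutions with a superscript $N$. Constants are independent of
$N$ and $t$. From \eqref{eq:E0} and \eqref{eq:EN} we get
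\begin{equation}\label{eq:bounds}
\begin{gathered}
 \|\bv^N(t)\|_2+\|\p^N(t)\|_{H^1}+H_N(u^N(t))\le R\quad\text{for all }t\ge0,\\
 \int_0^\infty\big(\|\bv^N\|_{H^1}^2+\|\nabla\mu^N\|_2^2\big)\,dt\le C .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:vi}
At every time, and for every $z\in U_N$,
\begin{equation}\label{eq:VIN}
 H_N(u^N)-H_N(z)+(W'(u^N),u^N-z)_\Omega\le(B'(u^N)\mu^N,u^N-z)_\Omega .
\end{equation}
Moreover, $\|\mu^N\|_{H^1}\le C(1+\|\nabla\mu^N\|_2)$.
\end{lemma}

\begin{proof}
We omit the superscript. Inequality \eqref{eq:VIN} follows from \eqref{eq:G3}
with $\zeta=u-z$ and the convexity of $H_N$. Let $z$ be a constant
$c\in(r_-,r_+)$. Since $H_N(u)\ge0$ and $H_N(c)=\eps_N|\Omega|G(c)$, we deduce
from \eqref{eq:sign} that $(B'(u)\mu,c-u)_\Omega\le C(c)$. Poincar\'e's
inequality for $\mu-\mu_\Omega$ then gives
\begin{equation}\label{eq:mean}
 \mu_\Omega\int_\Omega B'(u)(c-u)\,dx\le C(c)\,(1+\|\nabla\mu\|_2).
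\end{equation}
The numbers $\p_\Omega=B(u_0^N)_\Omega$ lie in $(-1,1)$ and converge to
$(\p_0)_\Omega\in(-1,1)$, so they stay away from $\pm1$. With
$\gamma=\min B'/\max B'$ we have $B'(u)|r_\pm-u|\ge\gamma(1\mp\p)$. Hence, for
some $\delta>0$ independent of $N$ and $t$,
\[
 \pm\int_\Omega B'(u)(r_\pm-u)\,dx\ge\gamma|\Omega|(1\mp\p_\Omega)\ge2\delta .
\]
Fix $c_\pm\in(r_-,r_+)$ with $|c_\pm-r_\pm|\,|\Omega|\max B'\le\delta$. Then
$\pm\int_\Omega B'(u)(c_\pm-u)\,dx\ge\delta$. We use \eqref{eq:mean} with $c=c_+$
if $\mu_\Omega\ge0$ and with $c=c_-$ otherwise, and find
$\delta|\mu_\Omega|\le C(1+\|\nabla\mu\|_2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Result}\label{sec:proof}

\subsection{Compactness in time and initial data}\label{sec:compact}

With the weak topology of $H^1(\Omega)\times L^2_\sigma(\Omega)$, the set
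\[
 \B=\{(\p,\bv): |\p|\le1\text{ a.e.},\ \|\p\|_{H^1}+\|\bv\|_2\le R\}
\]
is compact and metrizable. Consider the map
\[
 M\colon\B\to(\R^2)^\N,\qquad
 M(\p,\bv)=\big((\p,z_i)_\Omega,\ (\rho(\p)\bv,\bw_i)_\Omega\big)_{i\in\N}.
\]
It is continuous for the product topology, because weak convergence in $H^1$
implies strong convergence in $L^2$. It is also injective. The numbers
$(\p,z_i)_\Omega$ determine $\p$, and if $(\rho(\p)(\bv-\bv'),\bw_i)_\Omega=0$
for all $i$, then $\int_\Omega\rho(\p)|\bv-\bv'|^2\,dx=0$ by density. Hence $M$
is a homeomorphism onto a compact set.

For $N\ge i$, equations \eqref{eq:G1} and \eqref{eq:G2} and the bound
$\|\bv^N\|_2\le R$ give
\[
 \Big|\frac d{dt}(\p^N,z_i)_\Omega\Big|
 +\Big|\frac d{dt}(\rho^N\bv^N,\bw_i)_\Omega\Big|
 \le C_i\big(\|\bv^N\|_{H^1}+\|\nabla\mu^N\|_2\big),
\]
and the right-hand side is bounded in $L^2(0,\infty)$. So each component of
$M(\p^N,\bv^N)$ is bounded and equicontinuous in time. By the Arzel\`a--Ascoli
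theorem and a diagonal argument, a subsequence converges for every $t\ge0$ to a
continuous curve in $M(\B)$. Applying $M^{-1}$, we obtain a weakly continuous
curve $(\p,\bv)\colon[0,\infty)\to\B$ with
\begin{equation}\label{eq:everyt}
 \p^N(t)\wto\p(t)\text{ in }H^1,\qquad \bv^N(t)\wto\bv(t)\text{ in }L^2
 \qquad\text{for every }t\ge0 .
\end{equation}
This proves the weak continuity required in Definition~\ref{def}. At $t=0$ it
gives $(\bv(0),\p(0))=(\bv_0,\p_0)$.

By \eqref{eq:bounds} and Lemma~\ref{lem:vi}, along a further subsequence and for
all $T<\infty$,
\[
 \bv^N\wto\bv\text{ in }L^2(0,\infty;H^1_0(\Omega)^d),\qquad
 \mu^N\wto\mu\text{ in }L^2(0,T;H^1(\Omega)),
\]
where $\mu\in L^2_{\uloc}([0,\infty);H^1(\Omega))$ and $\nabla\mu\in L^2(Q)^d$.
The embeddings $H^1\hookrightarrow L^2\hookrightarrow H^{-1}$ are compact. Thus
\eqref{eq:everyt} and dominated convergence give $\p^N\to\p$ in $L^2(Q_T)$ and
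$\bv^N\to\bv$ in $L^2(0,T;H^{-1})$. Consequently
\[
 \|\bv^N-\bv\|_{L^2(Q_T)}^2
 \le\|\bv^N-\bv\|_{L^2(0,T;H^{-1})}\|\bv^N-\bv\|_{L^2(0,T;H^1_0)}\to0 .
\]
We pass to a last subsequence, for which
\begin{equation}\label{eq:ae}
 \p^N\to\p\text{ a.e.\ in }Q,\qquad
 \bv^N(t)\to\bv(t)\text{ in }L^2\text{ for almost every }t .
\end{equation}
With $u=A(\p)$ we then have $u^N\to u$ a.e.\ in $Q$, and $u^N(t)\wto u(t)$ in
$H^1$ for every $t$.

The coefficients $\rho^N$, $m(\p^N)$ and $\eta(\p^N)$ are bounded and converge
a.e. In particular $\bj^N\wto\bj=\rho\bv+\tbj$ in $L^2(Q_T)$. As $\bv^N$
converges strongly in $L^2(Q_T)$, we can integrate \eqref{eq:G1} and
\eqref{eq:G2} over $(0,t)$ and pass to the limit for $\bw=\bw_i$ and
$\zeta=z_i$:
\begin{align*}
 (\rho(t)\bv(t)-\rho(\p_0)\bv_0,\bw)_\Omega
  &=(\bv\otimes\bj,\nabla\bw)_{Q_t}-(2\eta(\p)D\bv,D\bw)_{Q_t}
    -(\p\nabla\mu,\bw)_{Q_t},\\
 (\p(t)-\p_0,\zeta)_\Omega&=(\p\bv-m(\p)\nabla\mu,\nabla\zeta)_{Q_t}.
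\end{align*}
By density these identities hold for all $\bw\in C^\infty_{0,\sigma}(\Omega)$
and $\zeta\in H^1(\Omega)$. Given test functions $\bpsi,\zeta$ as in
Definition~\ref{def}, we insert $\partial_t\bpsi(t)$ and $\partial_t\zeta(t)$,
integrate over $t$, and apply Fubini's theorem. This yields \eqref{eq:W1} and
\eqref{eq:W2}, since
\begin{gather*}
 (\p\nabla\mu,\bpsi)_Q=-(\mu\nabla\p,\bpsi)_Q,\qquad
 (\p\bv,\nabla\zeta)_Q=-(\bv\cdot\nabla\p,\zeta)_Q,\\
 (\rho\bv\otimes\bv,\nabla\bpsi)_Q=-(\Div(\rho\bv\otimes\bv),\bpsi)_Q .
\end{gather*}
In the last identity, $\Div(\rho\bv\otimes\bv)\in L^1(Q)^d$ because
$\nabla\rho\in L^\infty(0,\infty;L^2)$ and $H^1\hookrightarrow L^4$.

\subsection{The equation for the chemical potential}

\noindent{\bf A variational inequality:}
Define
\[
 h(t)=\liminf_{N\to\infty}H_N(u^N(t)).
\]
This function is measurable, and $\frac12\|\nabla u(t)\|_2^2\le h(t)\le R$. Fix
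$z=z_i$ and a bounded interval $J\subset(0,\infty)$, and integrate \eqref{eq:VIN}
over $J$ for $N\ge i$. We have $H_N(z)\to\frac12\|\nabla z\|_2^2$. The right-hand
side converges, since $B'(u^N)(u^N-z)$ converges strongly and $\mu^N$ weakly in
$L^2(\Omega\times J)$. The functions $W'(u^N)(u^N-z)$ are uniformly bounded below
by \eqref{eq:sign}, and they converge a.e.\ to $W'(u)(u-z)\in(-\infty,\infty]$.
Fatou's lemma gives
\[
 \int_J\Big(h-\tfrac12\|\nabla z\|_2^2\Big)\,dt
 +\int_J\int_\Omega W'(u)(u-z)\,dx\,dt
 \le\int_J(B'(u)\mu,u-z)_\Omega\,dt .
\]
By \eqref{eq:sign} it follows that $W'(u)\in L^1(Q_T)$ for all $T$. In particular
$r_-<u<r_+$, that is, $|\p|<1$ a.e. Put
\[
 f=B'(u)\mu-W'(u)=B'(u)\big(\mu-\Psi'(\p)\big).
\]
The interval $J$ is arbitrary and the $z_i$ are countable. Hence, for almost
every $t$, we have $f(t)\in L^1(\Omega)$, $\mu(t)\in L^2(\Omega)$, $|\p(t)|<1$
a.e., and
\begin{equation}\label{eq:VI}
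 h(t)\le\tfrac12\|\nabla z\|_2^2+(f(t),u(t)-z)_\Omega
\end{equation}
for all $z=z_i$. Every $z\in\K$ is a limit of such functions in $H^1$ and a.e.,
so \eqref{eq:VI} extends to all $z\in\K$ by dominated convergence. The choice
$z=u(t)$ shows that
\begin{equation}\label{eq:h}
 h(t)=\tfrac12\|\nabla u(t)\|_2^2\qquad\text{for almost every }t .
\end{equation}

\medskip\noindent{\bf The equation:}
Fix such a time and omit it from the notation. For
$\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ and $\lambda>0$ let
$z^\lambda=\max\{r_-,\min\{r_+,u+\lambda\zeta\}\}\in\K$. Since
$|\nabla z^\lambda|\le|\nabla(u+\lambda\zeta)|$, we get from \eqref{eq:VI} and
\eqref{eq:h}
\[
 \Big(f,\frac{z^\lambda-u}\lambda\Big)_\Omega
 \le(\nabla u,\nabla\zeta)_\Omega+\frac\lambda2\|\nabla\zeta\|_2^2 .
\]
The quotient on the left is bounded in modulus by $|\zeta|$. It tends to $\zeta$
a.e.\ as $\lambda\to0$, because $r_-<u<r_+$ a.e. Passing to the limit for both
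$\zeta$ and $-\zeta$, we find
\begin{equation}\label{eq:weak}
 (\nabla u,\nabla\zeta)_\Omega=(f,\zeta)_\Omega
 \qquad\text{for all }\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}

\medskip\noindent{\bf Regularity:}
The function $g(s)=\Psi'(s)+\kappa s$ is nondecreasing and $C^1$ on $(-1,1)$, and
it tends to $\pm\infty$ at $\pm1$. Its truncation $g_k$ at the levels $\pm k$ is
therefore nondecreasing and Lipschitz. So $\zeta=g_k(\p)=g_k(B(u))$ is admissible
in \eqref{eq:weak}, and $(\nabla u,\nabla\zeta)_\Omega\ge0$. Since
$f=B'(u)(\mu+\kappa\p-g(\p))$ and $g_k^2\le g\,g_k$, this gives
\[
 \int_\Omega B'(u)\,g_k(\p)^2\,dx\le\int_\Omega B'(u)(\mu+\kappa\p)\,g_k(\p)\,dx .
\]
Hence $\|g_k(\p)\|_2\le C(1+\|\mu\|_2)$, and letting $k\to\infty$ we obtain
\[
 \|\Psi'(\p)\|_2+\|f\|_2\le C(1+\|\mu\|_2).
\]
By \eqref{eq:weak} and \eqref{eq:Neumann}, $u$ belongs to $H^2(\Omega)$, solves
\eqref{eq:mu}, and satisfies $\partial_nu=0$. As $\p=B(u)$ with $B\in C^2$ and
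$u$ bounded, we conclude from \eqref{eq:GN} and \eqref{eq:Neumann} that
\[
 \|\p\|_{H^2}\le C\big(\|u\|_{H^2}+\|\nabla u\|_4^2\big)
 \le C\|u\|_{H^2}\le C(1+\|\mu\|_2).
\]
These estimates hold for almost every $t$ with the same constant. Thus
$\p\in L^2_{\uloc}([0,\infty);H^2(\Omega))$ and
$\Psi'(\p)\in L^2_{\uloc}([0,\infty);L^2(\Omega))$. Moreover, \eqref{eq:S4} holds
a.e., and $\partial_n\p=B'(u)\partial_nu=0$.

\subsection{Energy inequality}

For every $t\ge0$ we have $\p^N(t)\to\p(t)$ in $L^2$, and hence
$\int_\Omega W(u^N(t))\,dx\to\int_\Omega\Psi(\p(t))\,dx$. Together with
\eqref{eq:everyt}, \eqref{eq:lsc} and $G\ge0$, this gives
\[
 \Etot(\p(t),\bv(t))\le\liminf_{N\to\infty}E_N(u^N(t),\bv^N(t))
 \qquad\text{for every }t\ge0 .
\]
Inequality \eqref{eq:lsc} also shows that
\[
 \int_s^t\D(\p,\bv,\mu)\,d\tau
 \le\liminf_{N\to\infty}\int_s^t\D(\p^N,\bv^N,\mu^N)\,d\tau .
\]
For almost every $s$, the kinetic energy converges by \eqref{eq:ae}, and
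\eqref{eq:h} holds. For these $s$,
\[
 \liminf_{N\to\infty}E_N(u^N(s),\bv^N(s))=\Etot(\p(s),\bv(s)),
\]
and by \eqref{eq:E0} the same is true for $s=0$. Taking the lower limit in
\eqref{eq:EN} now gives \eqref{eq:W3} for these $s$ and all $t\ge s$. This
completes the proof of Theorem~\ref{thm}. \hfill$\Box$

\begin{thebibliography}{AGGi22}

\bibitem[ADG13]{ADG13} Abels H., Depner D., Garcke H., \textit{Existence of weak
solutions for a diffuse interface model for two-phase flows of incompressible
fluids with different densities}, J. Math. Fluid Mech. 15 (2013), 453--480;
arXiv:1111.2493.

\bibitem[AGGi22]{AGGi22} Abels H., Garcke H., Giorgini A., \textit{Global
regularity and asymptotic stabilization for the incompressible
Navier--Stokes--Cahn--Hilliard model with unmatched densities},
arXiv:2209.10836.

\bibitem[AGG12]{AGG12} Abels H., Garcke H., Gr\"un G., \textit{Thermodynamically
consistent, frame indifferent diffuse interface models for incompressible
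two-phase flows with different densities}, Math. Models Methods Appl. Sci. 22
(2012), 1150013.

\bibitem[AGW25]{AGW25} Abels H., Garcke H., Wittmann J., \textit{Diffuse
interface models for two-phase flows with phase transition: modeling and
existence of weak solutions}, arXiv:2505.05383.

\bibitem[AT18]{AT18} Abels H., Terasawa Y., \textit{Weak solutions for a diffuse
interface model for two-phase flows of incompressible fluids with different
densities and nonlocal free energies}, arXiv:1806.01030.

\bibitem[AW07]{AW07} Abels H., Wilke M., \textit{Convergence to equilibrium for
the Cahn--Hilliard equation with a logarithmic free energy}, Nonlinear Anal. 67
(2007), 3176--3193.

\bibitem[BF90]{BF90} Bernis F., Friedman A., \textit{Higher order nonlinear
degenerate parabolic equations}, J. Differential Equations 83 (1990), 179--206.

\bibitem[Bre11]{Bre11} Brezis H., \textit{Functional Analysis, Sobolev Spaces
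and Partial Differential Equations}, Springer, New York, 2011.

\bibitem[Fri16]{Fri16} Frigeri S., \textit{Global existence of weak solutions
for a nonlocal model for two-phase flows of incompressible fluids with unmatched
densities}, Math. Models Methods Appl. Sci. 26 (2016); arXiv:1505.07961.

\bibitem[GG20]{GG20} Gawlik E.S., Gay-Balmaz F., \textit{A conservative finite
element method for the incompressible Euler equations with variable density},
J. Comput. Phys. 412 (2020); arXiv:1910.05707.

\bibitem[Gio21]{Gio21} Giorgini A., \textit{Well-posedness of the
two-dimensional Abels--Garcke--Gr\"un model for two-phase flows with unmatched
densities}, Calc. Var. Partial Differential Equations 60 (2021);
arXiv:2006.13060.

\bibitem[Gio22]{Gio22} Giorgini A., \textit{Existence and stability of strong
solutions to the Abels--Garcke--Gr\"un model in three dimensions}, Interfaces
Free Bound. 24 (2022), 565--608.

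\bibitem[Gr\"u13]{Gru13} Gr\"un G., \textit{On convergent schemes for diffuse
interface models for two-phase flow of incompressible fluids with general mass
densities}, SIAM J. Numer. Anal. 51 (2013), 3036--3061.

\bibitem[Har64]{Har64} Hartman P., \textit{Ordinary Differential Equations},
Wiley, New York, 1964.

\bibitem[HH77]{HH77} Hohenberg P.C., Halperin B.I., \textit{Theory of dynamic
critical phenomena}, Rev. Mod. Phys. 49 (1977), 435--479.

\bibitem[Hop51]{Hop51} Hopf E., \textit{\"Uber die Anfangswertaufgabe f\"ur die
hydrodynamischen Grundgleichungen}, Math. Nachr. 4 (1951), 213--231.

\bibitem[KNP95]{KNP95} Kenmochi N., Niezg\'odka M., Paw{\l}ow I.,
\textit{Subdifferential operator approach to the Cahn--Hilliard equation with
constraint}, J. Differential Equations 117 (1995), 320--356.

\bibitem[LN23]{LN23} Lundgren L., Nazarov M., \textit{A fully conservative and
shift-invariant formulation for Galerkin discretizations of incompressible
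variable density flow}, arXiv:2305.04813.

\bibitem[MZ10]{MZ10} Miranville A., Zelik S., \textit{The Cahn--Hilliard
equation with singular potentials and dynamic boundary conditions}, Discrete
Contin. Dyn. Syst. 28 (2010), 275--310; arXiv:0904.4023.

\bibitem[Nir59]{Nir59} Nirenberg L., \textit{On elliptic partial differential
equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem[Sta26]{Sta26} Stange J., \textit{On a bulk-surface
Navier--Stokes--Cahn--Hilliard model: existence of weak solutions and asymptotic
limits}, arXiv:2608.24647.

\end{thebibliography}
\end{document}
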